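# One extra register suffices: a short proof that Bar-μTL translates into nominal automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann, Milius and Schröder translate the nominal fixpoint logic Bar-μTL into extended regular nondeterministic nominal automata (ERNNAs), and deduce elementary bounds for satisfiability and model checking. We give a short, self-contained proof of these results. By the pigeonhole principle, a formula with $k$ names cannot read past a factor with $k+1$ free names. After this observation, only the classical right-to-left evaluation of an alternating automaton is needed. The resulting automaton has degree at most $k+1$, which is optimal; the original bound was exponential in $k$.

## 1. Introduction

### Previous results

The main theorem of Hausmann, Milius and Schröder [HMS, §6] states that every closed Bar-μTL formula of size $m$ and degree $k$ has an equivalent ERNNA with

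- degree exponential in $k$ and polynomial in $m$, and
- a number of orbits doubly exponential in $k$ and singly exponential in $m$.

They deduce [HMS, §7] that model checking, and validity under local freshness, are in 2ExpSpace and para-ExpSpace. They place satisfiability, and validity and refinement under global freshness, in ExpSpace and para-PSpace.

Their proof is a tableau construction, in which unboundedly many renamed copies of a subformula can accumulate. To prevent this, they annotate formulae, guess "distinguishing letters", repeatedly restrict the supports of pairs of copies, and guess a "reserve name" for the boxes.

The only other proof I know is due to Frank, Hausmann, Milius, Schröder and Urbat [FHMSU], and it gives the best previous complexity bounds. They translate formulae into alternating nominal automata, eliminate negation using "escape letters", apply a name-dropping construction, and then de-alternate. A further reduction to alternating finite automata puts model checking under global freshness in ExpSpace and para-PSpace. They also decide inclusion of their automata under local freshness in 2ExpSpace.

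### Results

**Theorem A.** *Let $\phi$ be a closed formula of size $m$ and degree $k$. There is an ERNNA $A(\phi)$ of degree at most $k+1$, with at most*
$$2+2(k+2)\,2^{m(k+2)^k}$$
*orbits, that literally accepts exactly the closed bar strings satisfying $\phi$. In particular, $L_\alpha(A(\phi))=[\![\phi]\!]$.*

**Theorem B.** *Let $n$ be the input length, let $k$ be the number of names in the input formulae, and put $M=n(k+2)^k$. The parameter below is $k$.*

1. *Satisfiability is decidable in space $M^{O(1)}$ under every semantics. So are validity, refinement and model checking under bar language semantics and global freshness. These problems are therefore in ExpSpace and para-PSpace.*
2. *Model checking and refinement under local freshness are decidable in space $2^{O(M)}$. They are therefore in 2ExpSpace and para-ExpSpace.*
3. *Validity under local freshness is in PSpace.*

These theorems contain all the statements of [HMS] listed above.

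The main contribution is the proof of Theorem A, which is all of Section 3. It never compares two copies of a subformula and never guesses a distinguishing or escape letter. It treats boxes and diamonds alike. It needs no name dropping, since the literal language of $A(\phi)$ is already closed under α-equivalence.

To my knowledge, the cut-off lemma (Lemma 2), the degree bound $k+1$ and Theorem B(3) are also new. Section 5, which is not needed for the two theorems, shows that the dependence on $k$ in Theorem A is essentially optimal.

**Credit.** That a branch of the evaluation stops at a name it does not hold also underlies distinguishing and escape letters. The new step is to count such names in the input, which stops all branches at once. Right-to-left evaluation of alternating automata is classical [BL, CKS]. Our notion of width is a variant of boundedness for session automata [BHLM]. The idea of adding bars in Lemma 4 comes from [SKMW].

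## 2. Definitions

We follow [HMS]. Fix a countably infinite set $\mathbb A$ of names. Permutations are finite permutations of $\mathbb A$, and they act on all objects by renaming. We write $\#S$ for the cardinality of $S$.

### Bar strings

A *bar string* is a finite word of *plain* letters $a$ and *barred* letters $|a$, where $a\in\mathbb A$. The empty string is $\varepsilon$. A plain occurrence of $a$ is *bound* by the nearest $|a$ to its left, and is *free* if there is none. The set of free names therefore satisfies
$$\mathrm{FN}(av)=\mathrm{FN}(v)\cup\{a\},\qquad \mathrm{FN}(|a\,v)=\mathrm{FN}(v)\setminus\{a\}.$$
A string is *closed* if it has no free names.

The equivalence $\equiv_\alpha$ is generated by $u\,|a\,v\equiv_\alpha u\,|b\,((a\,b)v)$, where $b$ does not occur in $v$. Equivalently, two strings are α-equivalent iff they have the same *pattern*: the same length, the same barred positions, the same binder position for each bound position, and the same name at each free position. Indeed, each generating step preserves the pattern. Conversely, two strings with the same pattern become equal when their binders are renamed, from right to left, to the same unused names.

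### Formulae

Formulae are given by
$$\psi::=\epsilon\mid\neg\epsilon\mid\psi\wedge\psi\mid\psi\vee\psi\mid\Diamond_\sigma\psi\mid\Box_\sigma\psi\mid X\mid\mu X.\psi ,$$
where $\sigma$ is a letter. In $\mu X.\psi$, every free occurrence of $X$ in $\psi$ must lie under a modality. We write $\heartsuit$ for either modality. A formula is *closed* if it has no free fixpoint variables.

Let $\mathrm{nm}(\psi)$ be the set of all names in $\psi$. The *degree* of $\phi$ is $\#\mathrm{nm}(\phi)$. Its *size* is $\#\mathrm{cl}(\phi)$, where $\mathrm{cl}(\phi)$ is the least set that contains $\phi$ and is closed under taking arguments of $\wedge,\vee,\heartsuit_\sigma$ and under unfolding $\mu X.\psi$ to $\psi[\mu X.\psi/X]$. Unfolding does not avoid capture of names.

For closed formulae, satisfaction is defined as follows. Boolean connectives are standard, $w\models\epsilon$ iff $w=\varepsilon$, and a fixpoint is equivalent to its unfolding. Further:

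- $w\models\Diamond_a\psi$ iff $v\models\psi$ for some $v$ with $w=av$.
- $w\models\Diamond_{|a}\psi$ iff $v\models(a\,b)\psi$ for some pair $(b,v)$ with $w\equiv_\alpha|b\,v$ and $b\notin\mathrm{nm}(\psi)\setminus\{a\}$.
- For $\Box$, replace "some" by "every".

The recursion is on the length of $w$, and then on the number of operators $\wedge,\vee,\mu$ outside all modalities.

We have omitted two pieces of bookkeeping from [HMS]. One is a context of names, which no clause inspects. The other is an annotation of fixpoint variables by names, which occur in a closed formula anyway.

Swapping $\epsilon$ with $\neg\epsilon$, $\wedge$ with $\vee$, and $\Diamond$ with $\Box$ yields the negation $\neg\phi$, since each clause turns into its dual. A *model* of $\phi$ is a closed string that satisfies it, and $[\![\phi]\!]$ is the set of models modulo $\equiv_\alpha$.

### Automata

An *ERNNA* has an orbit-finite nominal set of states and an initial state with empty support. It has disjoint equivariant sets of *accepting states* and *$\top$-states*, and an equivariant transition relation labelled by letters and $\varepsilon$. The $\top$-states have empty support and no outgoing transitions. Two further conditions are imposed.

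- *α-invariance:* if $q\xrightarrow{|a}q'$ and $b\notin\mathrm{supp}(q')$, then $q\xrightarrow{|b}(a\,b)q'$.
- *Finite branching:* up to such renamings, each state has finitely many outgoing transitions.

The *degree* is the largest size of the support of a state. A closed string is *literally accepted* if it labels a run to an accepting state, or if a prefix of it labels a run to a $\top$-state. The *bar language* $L_\alpha$ is the set of these strings modulo $\equiv_\alpha$. An *RNNA* is an ERNNA without $\varepsilon$-transitions and $\top$-states.

## 3. Proof of Theorem A

Fix $\phi$. We regard its $k$ names as registers.

### Step 1. Evaluation with registers

A *store* is a partial map $\rho\colon\mathrm{nm}(\phi)\rightharpoonup\mathbb A$. The store $\rho[a:=c]$ is obtained by emptying every register that holds $c$ and then writing $c$ to $a$. A *thread* is a pair $(\psi,\rho)$ with $\psi\in\mathrm{cl}(\phi)$.

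Define $w\Vdash(\psi,\rho)$ by the same clauses as $\models$ for non-modal $\psi$, leaving $\rho$ unchanged, and by
$$
\begin{aligned}
c\,v\Vdash(\heartsuit_a\chi,\rho)&\iff v\Vdash(\chi,\rho)\qquad\text{if }\rho(a)=c,\\
|c\,v\Vdash(\heartsuit_{|a}\chi,\rho)&\iff v\Vdash(\chi,\rho[a:=c]).
\end{aligned}
$$
In all other cases a modal thread *halts*: it is true if $\heartsuit=\Box$ and false if $\heartsuit=\Diamond$. The evaluation is a finite tree whose branches move along the string from left to right.

**Lemma 1.**

(a) *The truth of $w\Vdash(\psi,\rho)$ is unchanged if $w$ is replaced by an α-equivalent string, or if values outside $\mathrm{FN}(w)$ are erased from $\rho$.*

(b) *For closed $w$, we have $w\models\phi$ iff $w\Vdash(\phi,\emptyset)$.*

*Proof.* (a) Names affect the evaluation only through the tests "$\rho(a)=c$". Consider such a test, made at position $j$ on some branch. If the branch last wrote to $a$ at position $i$, the test succeeds iff $i$ binds $j$. If it never wrote to $a$, the test succeeds iff $j$ is a free occurrence of the initial value of $a$. Neither change affects these conditions.

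(b) We prove by induction along the recursion that
$$w\models\pi\psi\iff w\Vdash(\psi,\rho)$$
for every permutation $\pi$ such that
$$\pi(a)=c\iff\rho(a)=c\qquad\text{for all }a\in\mathrm{nm}(\psi),\ c\in\mathrm{FN}(w).\tag{1}$$
This suffices, since (1) is vacuous for closed $w$.

The non-modal cases are immediate. So is the case $\psi=\heartsuit_a\chi$, because a plain first letter of $w$ is free. So is the case $\psi=\heartsuit_{|a}\chi$ when $w$ does not start with a barred letter.

Let $\psi=\heartsuit_{|a}\chi$, and let $w$ start with a barred letter. The clause for $w\models\pi\psi$ ranges over the pairs $(b,v)$ with $w\equiv_\alpha|b\,v$ and $b\notin\pi(\mathrm{nm}(\chi)\setminus\{a\})$. At least one such pair exists. For each pair, the clause asks whether $v\models\pi'\chi$, where $\pi'=(\pi(a)\ b)\,\pi$.

The permutation $\pi'$ sends $a$ to $b$ and agrees with $\pi$ on $\mathrm{nm}(\chi)\setminus\{a\}$. As $\mathrm{FN}(v)\subseteq\mathrm{FN}(w)\cup\{b\}$, condition (1) holds for $\pi'$, $\rho[a:=b]$, $\chi$ and $v$. By induction and (a),
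$$v\models\pi'\chi\iff v\Vdash(\chi,\rho[a:=b])\iff|b\,v\Vdash(\psi,\rho)\iff w\Vdash(\psi,\rho).$$
Every pair gives this same answer, which settles both $\Diamond$ and $\Box$. ∎

### Step 2. The cut-off

The *width* of a string is the largest number of free names of any of its suffixes.

**Lemma 2 (cut-off).** *If $ux$ is closed and $u$ has width greater than $k$, then $ux\models\phi$ iff $u\models\phi$.*

*Proof.* Write $u=u'v$, where $v$ has more than $k$ free names. Consider a branch of the evaluation of $(\phi,\emptyset)$ that reaches the start of $v$. Its store holds at most $k$ names, so it misses some $d\in\mathrm{FN}(v)$. The branch can acquire $d$ only by reading $|d$, and in $v$ a plain $d$ comes before any $|d$. So the branch ends at that plain $d$ at the latest. Hence no branch looks beyond the last letter of $u$, and the evaluations on $u$ and on $ux$ coincide. Now apply Lemma 1(b). ∎

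Appending a letter increases the width by at most one. A string of width greater than $k$ therefore has a prefix of width exactly $k+1$, and we obtain:

**Corollary 3.** *A closed string satisfies $\phi$ iff it is a model of width at most $k$, or it has a prefix that is a model of width exactly $k+1$.* ∎

### Step 3. The automaton

For a finite set $S$ of names, let $\Theta_S$ be the set of threads whose stores take values in $S$. It has $m(\#S+1)^k$ elements. A *table over $S$* is a pair $(S,T)$ with $T\subseteq\Theta_S$. Its support is $S$. The table of a string $v$ is
$$t(v)=\bigl(\mathrm{FN}(v),\ \{\theta\in\Theta_{\mathrm{FN}(v)}: v\Vdash\theta\}\bigr).$$

Tables can be computed from right to left. For a letter $\sigma$ and any table $(S',T')$, define $\sigma\triangleright(S',T')=(S,T)$ as follows.

- Put $S=S'\cup\{c\}$ if $\sigma=c$, and $S=S'\setminus\{c\}$ if $\sigma=|c$.
- To decide whether $\theta\in\Theta_S$ belongs to $T$, evaluate it by the clauses of Step 1 for a string with first letter $\sigma$. Whenever the value of a thread on the remaining string is needed, erase the names outside $S'$ from its store and look it up in $T'$.

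The operation $\triangleright$ is equivariant, and Lemma 1(a) gives
$$t(\sigma v)=\sigma\triangleright t(v).\tag{2}$$

The automaton $A(\phi)$ guesses the table of the string it has yet to read. One bit records whether a table over $k+1$ names has occurred.

Its states are an initial state $s$, one $\top$-state, and all pairs $(t,e)$, where $t$ is a table over at most $k+1$ names and $e\in\{0,1\}$. The accepting states are $(t(\varepsilon),0)$ and $(t(\varepsilon),1)$. The transitions are:

1. $s\xrightarrow{\varepsilon}((\emptyset,T),0)$ whenever $(\phi,\emptyset)\in T$.
2. $(\sigma\triangleright t,e)\xrightarrow{\sigma}(t,e')$ whenever both ends are states. Here $e'=1$ if $t$ is over $k+1$ names, and $e'=e$ otherwise.
3. $(t(\varepsilon),1)\xrightarrow{\varepsilon}\top$.

**Correctness.** Take a path of type 2 transitions that is labelled $u$ and ends in the table $t(\varepsilon)$. Applying (2) from right to left shows that its tables are exactly the $t(v)$ for the suffixes $v$ of $u$. Conversely, these tables form such a path whenever $u$ has width at most $k+1$.

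By Lemma 1(b), $u$ therefore labels a run from $s$ to an accepting state iff $u$ is a model of width at most $k+1$. The final bit is $1$ iff the width is exactly $k+1$. By Corollary 3, $A(\phi)$ literally accepts exactly the models of $\phi$.

**The ERNNA conditions.** The construction is equivariant. Suppose $q\xrightarrow{|a}q'$ and $b\notin\mathrm{supp}(q')$. Then $(a\,b)$ fixes $q$, since $\mathrm{supp}(q)=\mathrm{supp}(q')\setminus\{a\}$. So α-invariance follows from equivariance.

For finite branching, fix $q$ and one name $b\notin\mathrm{supp}(q)$. Every barred transition from $q$ can be renamed to have label $|b$. After this, all labels and targets of transitions from $q$ are supported by $\mathrm{supp}(q)\cup\{b\}$, which leaves finitely many possibilities.

**Size.** The degree is at most $k+1$. Up to renaming, there are $k+2$ choices of $S$. For each there are at most $2^{m(k+2)^k}$ choices of $T$ and two choices of $e$. Adding $s$ and $\top$ gives the stated bound. This proves Theorem A. ∎

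## 4. Proof of Theorem B

### The problems

As in [HMS], the RNNA to be checked is represented by a *bar NFA* $B$. This is an ordinary NFA over the plain and barred letters of a finite set $P$ of names. It accepts a set $L(B)$ of closed strings, and $L_\alpha(B)$ is the set of their α-classes. (An RNNA of degree $d$ has such a representation over $d+1$ names, whose states are states of the RNNA [SKMW, Thm. 5.13]. Our algorithms only explore $B$ state by state, so it need not be written out.)

*Model checking* asks whether $L_\alpha(B)\subseteq[\![\phi]\!]$. *Refinement* asks whether $[\![\psi]\!]\subseteq[\![\phi]\!]$. *Satisfiability* and *validity* ask whether some closed string, respectively every closed string, is a model. This is *bar language semantics*.

Let $\mathrm{ub}$ erase all bars. *Local freshness* replaces each bar language $L$ in these problems by
$$D(L)=\{\mathrm{ub}(w):[w]_\alpha\in L\}.$$
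*Global freshness* does the same using only *clean* $w$, whose barred letters are pairwise distinct.

Every α-class of closed strings contains a clean string. Every word in $\mathbb A^*$ comes from exactly one clean closed string, obtained by barring first occurrences. Hence global freshness gives the same answers as bar language semantics. Satisfiability is the same under all three semantics.

### An ordinary NFA

For a finite set $P$ of names, define the NFA $A_P(\phi)$ as follows. Keep only the states and letters of $A(\phi)$ supported by $P$. Make $\top$ accepting, with a loop on every such letter.

A run of $A(\phi)$ on a string over $P$ visits only states supported by $P$. So *a closed string over $P$ is accepted by $A_P(\phi)$ iff it satisfies $\phi$*.

Below, $\#P\le n+2$. A state then takes $O(M)$ bits, and transitions can be tested in space $M^{O(1)}$ by evaluating $\triangleright$. Closure formulae may be represented by nodes of the syntax tree, as duplicates do no harm. We use Savitch's theorem to remove nondeterminism.

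### Part 1

Model checking fails iff $L(B)\cap L(A_P(\neg\phi))\ne\emptyset$. This is a reachability problem, decidable in space $M^{O(1)}$.

For satisfiability, take any $P$ with $k+2$ names. Every closed string of width at most $k+1$ is α-equivalent to a string over $P$. To see this, go from left to right, and give each binder a name in $P$ different from the names given to the earlier binders that bind a later position. There are at most $k+1$ such binders. Giving each plain position the name of its binder then preserves the pattern.

By Corollary 3, a satisfiable $\phi$ thus has a model over $P$. Conversely, every string accepted by $A_P(\phi)$ has a prefix that is a model. So $\phi$ is satisfiable iff $L(A_P(\phi))\neq\emptyset$, which is again a reachability problem.

Validity and refinement are unsatisfiability of $\neg\phi$ and of $\psi\wedge\neg\phi$, respectively.

### Part 2

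For a closed string $w$ and a set $I$ of its plain positions, let $w^I$ be the closed string obtained by barring these positions.

**Lemma 4.** *Let $K$ be a set of closed strings and $K_\alpha$ the set of their α-classes. Then $D(K_\alpha)\subseteq D([\![\phi]\!])$ iff for every $w\in K$ some $w^I$ satisfies $\phi$.*

*Proof.* Suppose that $i$ binds $j\notin I$ in $w$. In $w^I$, the binder of $j$ is the last position of $I$ before $j$ that was bound by $i$, or $i$ itself if there is none. This depends only on $I$ and the pattern of $w$. Hence $w\equiv_\alpha v$ implies $w^I\equiv_\alpha v^I$. By Lemma 1, $w^I$ is then a model iff $v^I$ is.

If $w^I\models\phi$, it follows that $\mathrm{ub}(v)=\mathrm{ub}(v^I)\in D([\![\phi]\!])$ for every $v\equiv_\alpha w$. This proves "if".

Conversely, given $w\in K$, choose a clean $v\equiv_\alpha w$. By assumption, $\mathrm{ub}(v)=\mathrm{ub}(v')$ for some model $v'$. Being closed, $v'$ has a bar at every first occurrence of a name. These are all the bars of $v$. So $v'=v^I$ for some $I$, and $w^I\models\phi$. ∎

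Obtain $A_P^+(\phi)$ from $A_P(\phi)$ by adding a $c$-transition parallel to every $|c$-transition. It accepts a closed $w$ over $P$ iff some $w^I$ satisfies $\phi$. By Lemma 4, model checking under local freshness is the ordinary inclusion
$$L(B)\subseteq L(A_P^+(\phi)).$$
The second NFA has $2^{O(M)}$ states. Guessing a counterexample while running the subset construction therefore takes space $2^{O(M)}$. Since $k\le n$, this is doubly exponential. Since $M\le n^2+(k+2)^{2k}$, it is at most $f(k)\,2^{O(n^2)}$ for a computable $f$, which is a para-ExpSpace bound.

For refinement, take $\#P=k+2$. Let $B$ be $A_P(\psi)$ with all loops at $\top$ removed except one, labelled $|c$. It accepts only models of $\psi$.

Every model of $\psi$ is either α-equivalent to a string in $L(B)$, or has the form $ux$ where some $u'\equiv_\alpha u$ leads to $\top$ in $B$. In the second case, barring all of $x$ leaves $\mathrm{ub}(ux)$ unchanged and gives a string α-equivalent to $u'\,|c\cdots|c\in L(B)$. Hence $D(L_\alpha(B))=D([\![\psi]\!])$. The states of $B$ take $O(M)$ bits, so the model checking algorithm applies with the same bound.

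### Part 3

Let $K=\{(|c)^i:i\ge0\}$. Then $D(K_\alpha)=\mathbb A^*$, and no bars can be added to strings in $K$. By Lemma 4, $\phi$ is valid under local freshness iff every $(|c)^i$ satisfies it.

The tables of these strings are over $\emptyset$, so they take at most $n$ bits. By (2), each is computed from the previous one by the same function. It therefore suffices to inspect the first $2^n$ of them, which takes polynomial space. This proves Theorem B. ∎

## 5. Optimality

**Proposition 5.** *Let $k\ge2$.*

(a) *Some formula of degree $k$ has no equivalent ERNNA of degree at most $k$.*

(b) *There is a formula of degree $k$ and size $O(k)$ such that every equivalent ERNNA with $r$ orbits and degree $d$ satisfies $r\,(d+1)^{k-1}\ge2^{(k-1)!}$.*

*Proof.* (a) The finite set of transitions leaving a state $q$, taken up to renaming of the bound name, is supported by $\mathrm{supp}(q)$. Hence so is each of its elements. By induction, $q$ can read only strings whose free names lie in $\mathrm{supp}(q)$.

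The formula
$$\Diamond_{|x_1}\,\Diamond_{|x_1}\cdots\Diamond_{|x_k}\,\Diamond_{x_1}\cdots\Diamond_{x_k}\neg\epsilon$$
has the model $|a_0\,|a_1\cdots|a_k\,a_1\cdots a_k\,a_0$, with distinct $a_i$. This model has width $k+1$, and none of its proper prefixes is a model. An equivalent ERNNA must therefore read some α-variant of it to the end, so its degree is at least $k+1$.

(b) Let $\ell=k-1$. Using the names $x_1,\dots,x_\ell,z$, put
$$
\begin{aligned}
\mathsf F\chi&=\mu X.\Bigl(\chi\vee\Diamond_{|z}X\vee\textstyle\bigvee_j(\Diamond_{x_j}X\vee\Diamond_{|x_j}X)\Bigr),\\
\mathsf B\chi&=\Diamond_{|z}\Diamond_{x_1}\cdots\Diamond_{x_\ell}\chi,\\
\phi&=\neg\,\Diamond_{|x_1}\cdots\Diamond_{|x_\ell}\,\mathsf{FBFB}(\epsilon\vee\neg\epsilon).
\end{aligned}
$$
Fix distinct names $c,a_1,\dots,a_\ell$, and let $h=(|c)^\ell\,|a_1\cdots|a_\ell$. A *block* is one of the $\ell!$ strings $|c\,a_{\tau(1)}\cdots a_{\tau(\ell)}$, where $\tau$ permutes $\{1,\dots,\ell\}$.

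We claim that $h$ followed by a sequence of blocks satisfies $\phi$ iff no block is repeated. If the block of $\tau$ is repeated, the formula under the negation can load each $a_{\tau(j)}$ into $x_j$ while reading $h$. It can then skip to both copies and match them. Conversely, each $\mathsf B$ must match a whole block. After $h$, only $c$ can be written to a register, so the two matched blocks are equal.

For a set $Y$ of blocks, let $\langle Y\rangle$ list its elements in a fixed order, and let $\bar Y$ be its complement. An equivalent ERNNA literally accepts some string
$$u_Yv_Y\equiv_\alpha h\langle Y\rangle\langle\bar Y\rangle,$$
where $u_Y$ has the length of $h\langle Y\rangle$. The names corresponding to $a_1,\dots,a_\ell$ all occur after the last barred letter, so they are distinct and never rebound. By equivariance, we may assume they are $a_1,\dots,a_\ell$.

The run uses no $\top$-state, since appending any block gives a closed string that is not a model. Let $q_Y$ be a state of this run after $u_Y$.

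Let $H$ be the group of permutations fixing all $a_i$. Suppose $q_Y=\pi q_Z$ with $\pi\in H$. Then $u_Y\,(\pi v_Z)$ is accepted and is α-equivalent to $h\langle Y\rangle\langle\bar Z\rangle$. So $Y\subseteq Z$, and by symmetry $Y=Z$. The $2^{\ell!}$ states $q_Y$ therefore lie in distinct $H$-orbits.

Finally, the orbit of a state $q$ splits into at most $(d+1)^\ell$ $H$-orbits. Indeed, the $H$-orbit of $\pi q$ is determined by recording, for each $i$, which element of $\mathrm{supp}(q)$, if any, $\pi$ sends to $a_i$. ∎

Part (b) is a fooling set argument, a method also used for ERNNAs in [FHMSU]. It shows that a translation with degree at most $2^{k^{O(1)}}$ needs $2^{2^{\Omega(k\log k)}}$ orbits already for $m=O(k)$. This matches Theorem A.

It also shows that "exponential in $k$" in the theorem of [HMS] must be read in the usual sense of $2^{k^{O(1)}}$. The explicit count in their proof would give only $2^{2^{O(k)}}$ orbits for the formulae above, which is impossible. Their restriction step applies to copies of a formula with different sets of names, whereas this example creates $\ell!$ copies with the same set.
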